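\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\row}{row}

\title{Multicolor Ramsey numbers beyond exponent one half per color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(t;\ell)$ be the $\ell$-color Ramsey number of $K_t$. We prove that
\[
r(t;\ell)\ge 2^{(17\ell-37)t/32-O(\ell\log t)}.
\]
The best previous bound for fixed $\ell$ and large $t$, due to Brada\v{c}, is
$\Omega(2^{(\ell-1)t/2})$. Our bound raises the exponent per color from $1/2$
to $17/32$, and it is an exponential improvement for every $\ell\ge22$. The
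construction is a product coloring in which the same colors are used both
inside and between the blocks.
\end{abstract}

\section{Introduction}

Let $r(t;\ell)$ be the least $N$ such that every $\ell$-coloring of the edges
of $K_N$ contains a monochromatic $K_t$. We are interested in fixed $\ell$ and
large $t$. Logarithms are to base $2$, and the constants in $O(\cdot)$ are
absolute.

\paragraph{Previous results.}
The Erd\H{o}s--Szekeres argument \cite{ES} gives $r(t;\ell)\le\ell^{\ell t}$,
which was first improved by an exponential factor for all $\ell$ in
\cite{Balister}. Erd\H{o}s \cite{Erdos} proved $r(t;2)\ge 2^{t/2}$, and
product colorings \cite{Abbott,Lefmann} turn this into a lower bound of
roughly $2^{\ell t/4}$. The successive lower bounds have the form
$2^{(c\ell-O(1))t}$, with the following values of $c$.
\begin{center}
\begin{tabular}{ll}
Abbott \cite{Abbott}, Lefmann \cite{Lefmann} & $1/4$\\
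Conlon and Ferber \cite{CF} & $7/24$\\
Wigderson \cite{Wigderson} & $3/8$\\
Sawin \cite{Sawin} & $0.383796$\\
Campos and Pohoata \cite{CP}; Attwa, L\'opez Vidal and Morris \cite{ALM}
 & slightly above Sawin's\\
Brada\v{c} \cite{Bradac} & $1/2$
\end{tabular}
\end{center}
Precisely, Brada\v{c} proved that for every fixed $\ell\ge3$,
\begin{equation}\label{eq:bradac}
r(t;\ell)=\Omega\bigl(2^{(\ell-1)t/2}\bigr).
\end{equation}
To our knowledge this is the best bound known. (The recent theorem of OpenAI
that $r(3;\ell)$ is superexponential in $\ell$, see \cite{Steiner}, concerns
the opposite regime of fixed $t$ and large $\ell$.)

\paragraph{The new result.}
We show that one can take $c=17/32$.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ such that for all $\ell\ge2$ and $t\ge3$,
\[
r(t;\ell)\ge t^{-K\ell}\,2^{\gamma_\ell t},
\qquad\text{where}\qquad
\gamma_\ell=\frac{\ell-2}{2}+\frac18\left\lfloor\frac{\ell-2}{4}\right\rfloor
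\ge\frac{17\ell-37}{32}.
\]
\end{thm}

Since $\gamma_\ell-\frac{\ell-1}2=\frac18\lfloor\frac{\ell-18}4\rfloor$, this
improves \eqref{eq:bradac} by a factor exponential in $t$ for every
$\ell\ge22$. It gives no improvement for $\ell\le21$.

The value $c=1/2$ is a natural limit of the method used since
\cite{Wigderson}, which goes back to Alon and R\"odl \cite{AR}. That method
overlays independent random $K_t$-free graphs on a common vertex set. If a
given $t$-set is independent in each of them with probability at most
$2^{-ct^2}$, then each color contributes a factor $2^{ct}$. But a single such
graph already shows that $r(t;2)\ge2^{ct}$. So one cannot reach $c>1/2$ in this
way without improving the exponent in Erd\H{o}s's two-color bound. We avoid
this obstacle by using the colors in dependent groups of four.

\paragraph{The idea.}
The vertex set is divided into blocks of equal size. As in \cite{Bradac}, a
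color is defined by a linear order on the vertices and a bilinear form over
$\F$, and it is $K_t$-free for reasons of rank. In a group of four colors, each
form is the sum of an \emph{outer} form of rank about $t/8$, which sees only
the blocks, and an \emph{inner} form of rank about $7t/8$, which sees only the
positions within the blocks. The four inner forms sum to zero.

Between blocks the four orders agree, so the inner forms cancel. Whenever the
outer forms sum to $1$, every edge between the two blocks is therefore covered
by one of the four colors. Thus the group acts on the set of blocks like one
extra color of rank $t/2$, and this is worth a factor $2^{3t/8}$ in the number
of blocks.

Inside a block we reverse two of the four orders, which destroys the
cancellation. Our main technical result, Proposition~\ref{prop:key}, shows that
the group is then worth a factor $2^{7t/4}$ in the size of a block. In total,
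four colors contribute $2^{17t/8}$ rather than $2^{2t}$.

\section{The construction}

The first two lemmas are essentially due to Brada\v{c} \cite{Bradac}. We
include the short proofs.

\begin{lem}\label{lem:rank}
Let $(W,\prec)$ be a linearly ordered set, and let $\alpha,\beta:W\to\F^{t-2}$
satisfy $\alpha(w)\cdot\beta(w)=0$ for all $w$. Join $w\prec w'$ whenever
$\alpha(w)\cdot\beta(w')=1$. The resulting graph is $K_t$-free.
\end{lem}

\begin{proof}
If $w_1\prec\dots\prec w_t$ form a clique, then the $t\times t$ matrix with
entries $1+\alpha(w_u)\cdot\beta(w_v)$ is lower triangular with ones on the
diagonal. But its rank is at most $1+(t-2)$.
\end{proof}

\begin{lem}\label{lem:outer}
Let $d\le t$, and let $p_1,q_1,\dots,p_t,q_t$ be independent uniform vectors in
$\F^d$. Then
\[
\Pr(p_u\cdot q_v=0\text{ for all }u\le v)\le 2^{-dt+d^2/2+t}.
\]
\end{lem}

\begin{proof}
Let $r_v$ be the dimension of the span of $p_1,\dots,p_v$, with $r_0=0$. Given
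the $p_u$, the event has probability $\prod_v2^{-r_v}$. The set
$R=\{v:r_v>r_{v-1}\}$ determines all the $r_v$, and a given value of $R$ occurs
with probability at most $\prod_{v\notin R}2^{r_v-d}$. A set $R$ of size $r$
thus contributes at most $2^{-d(t-r)-r(r+1)/2}\le2^{-dt+d^2/2}$. There are at
most $2^t$ sets $R$.
\end{proof}

Let $\cL$ and $\cU$ be the spaces of \emph{strictly} lower and \emph{strictly}
upper triangular $t\times t$ matrices over $\F$. Let
$C\subseteq(\F^n)^4$ be a subspace of dimension $2n$, and let $C^\perp$ be its
orthogonal space under the standard dot product. Choose $t\times4n$ matrices
\[
X=(X_1\,|\,X_2\,|\,X_3\,|\,X_4),\qquad Y=(Y_1\,|\,Y_2\,|\,Y_3\,|\,Y_4),
\]
where each $X_c,Y_c$ is $t\times n$, by taking the rows of $X$ uniformly from
$C$ and the rows of $Y$ uniformly from $C^\perp$, all independently. Define
$P(C)$ to be the probability that
\begin{equation}\label{eq:event}
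X_1Y_1\tp,\ X_2Y_2\tp\in\cL
\qquad\text{and}\qquad
X_3Y_3\tp,\ X_4Y_4\tp\in\cU .
\end{equation}
This event holds when $X=0$, so $P(C)\ge2^{-2nt}$. We prove in
Sections~\ref{sec:random} and~\ref{sec:transfer} that this trivial bound is
essentially attained.

\begin{prop}\label{prop:key}
For all $t\ge3$ and $1\le n\le t$, there is a subspace $C\subseteq(\F^n)^4$ of
dimension $2n$ with $P(C)\le2^{-2nt+O(t\log t)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Proposition~\ref{prop:key}]
By enlarging $K$ we may assume that $t\ge8$. Write $\ell-2=4k+h$ with
$0\le h\le3$, and put
\[
m=\lfloor t/8\rfloor,\qquad n=t-2-m.
\]
Let $C$ be given by Proposition~\ref{prop:key}. The vertex set is
$[M]\times[N]$, with $M$ and $N$ chosen below. The sets $\{i\}\times[N]$ are
the \emph{blocks}.

We use four linear orders $\prec_1,\dots,\prec_4$. In all of them, $(i,u)$
precedes $(j,v)$ when $i<j$. Within a block, for $u<v$, we set
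\[
(i,u)\prec_c(i,v)\quad\text{for }c=1,2,
\qquad\qquad
(i,v)\prec_c(i,u)\quad\text{for }c=3,4.
\]

\emph{A group of four graphs.}
Make the following choices independently.
\begin{itemize}
\item For each $u\in[N]$, choose $(x(u),y(u))\in C\times C^\perp$ uniformly,
conditioned on $x_c(u)\cdot y_c(u)=0$ for $c=1,\dots,4$.
\item For each $i\in[M]$, choose $(p(i),q(i))\in(\F^m)^4\times(\F^m)^4$
uniformly, conditioned on $p_c(i)\cdot q_c(i)=0$ for $c=1,\dots,4$.
\end{itemize}
Each conditioning event has probability at least $1/16$, because given the
first vector it consists of four homogeneous linear equations in the second.
For $c=1,\dots,4$, let $G_c$ be the $K_t$-free graph given by
Lemma~\ref{lem:rank} for the order $\prec_c$ and the maps
\[
\alpha_c(i,u)=(p_c(i),x_c(u)),\qquad\beta_c(i,u)=(q_c(i),y_c(u)).
\]
Since $x(u)\in C$ and $y(v)\in C^\perp$, we have
\[
\sum_{c=1}^4\alpha_c(i,u)\cdot\beta_c(j,v)
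=p(i)\cdot q(j)+x(u)\cdot y(v)=p(i)\cdot q(j).
\]
The four orders agree between blocks, so we obtain:
\begin{enumerate}
\item[(a)] If $i<j$ and $p(i)\cdot q(j)=1$, then every edge between blocks $i$
and $j$ lies in some $G_c$.
\end{enumerate}
Within a block, $\alpha_c(i,u)\cdot\beta_c(i,v)=x_c(u)\cdot y_c(v)$. By the
definition of the orders, this gives:
\begin{enumerate}
\item[(b)] If $u_1<\dots<u_t$ and the vertices $(i,u_1),\dots,(i,u_t)$ span no
edge of any $G_c$, then the matrices $X$ and $Y$ with rows
$x(u_1),\dots,x(u_t)$ and $y(u_1),\dots,y(u_t)$ satisfy \eqref{eq:event}.
\end{enumerate}

\emph{The coloring.}
Take $k$ independent groups as above. Independently, construct $h$ further
graphs, each as follows. For every $i\in[M]$ choose an independent uniform pair
of orthogonal vectors in $\F^{t-2}$. Form the graph of Lemma~\ref{lem:rank} on
$[M]$ with its usual order, and blow up each vertex $i$ to the independent set
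$\{i\}\times[N]$.

We now have $4k+h=\ell-2$ graphs, all $K_t$-free. Number them
$1,\dots,\ell-2$, and color each edge with the number of the first graph that
contains it. An edge in none of the graphs gets color $\ell-1$ if it joins two
different blocks, and color $\ell$ if it lies within a block. Only the last two
colors can contain a $K_t$.

\emph{Color $\ell$.}
A $K_t$ of this color lies in one block, and the conclusion of (b) holds for
its positions $u_1<\dots<u_t$ in all $k$ groups. That conclusion does not depend
on the block. Allowing for the conditioning, the probability that such a clique
exists is at most
\begin{equation}\label{eq:inner}
\binom Nt\bigl(16^tP(C)\bigr)^k\le\binom Nt2^{-7kt^2/4+O(\ell t\log t)}.
\end{equation}

\emph{Color $\ell-1$.}
A $K_t$ of this color meets $t$ distinct blocks $i_1<\dots<i_t$. By (a) and the
conditioning, in every group we have $p(i_u)\cdot q(i_v)=0$ for all $u\le v$.
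The same holds for the vectors defining each of the $h$ further graphs. We
apply Lemma~\ref{lem:outer} with $d=4m$ and with $d=t-2$. For these values,
$dt-d^2/2$ equals $3t^2/8-O(t)$ and $t^2/2-2$ respectively. Allowing again for
the conditioning, the probability that such a clique exists is at most
\begin{equation}\label{eq:outerbound}
\binom Mt2^{-(3k/8+h/2)t^2+O(\ell t)}.
\end{equation}

For a sufficiently large absolute constant $K_0$, put
\[
N_0=t^{-K_0\ell}\,2^{7kt/4},\qquad M_0=t^{-K_0\ell}\,2^{(3k/8+h/2)t},\qquad
N=\lceil N_0\rceil,\qquad M=\lceil M_0\rceil .
\]
Then \eqref{eq:inner} is at most $\binom NtN_0^{-t}$. This is zero if $N<t$,
and otherwise at most $2^t/t!<1/2$. In the same way, \eqref{eq:outerbound} is
less than $1/2$. Hence some outcome has no monochromatic $K_t$, and
\[
r(t;\ell)>MN\ge t^{-2K_0\ell}\,2^{(17k/8+h/2)t}
=t^{-2K_0\ell}\,2^{\gamma_\ell t}.\qedhere
\]
\end{proof}

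\section{A random subspace when \texorpdfstring{$n=t$}{n=t}}\label{sec:random}

We first prove Proposition~\ref{prop:key} for $n=t$, in the following averaged
form.

\begin{lem}\label{lem:average}
If $C$ is a uniformly random subspace of $(\F^t)^4$ of dimension $2t$, then
$\E\,P(C)\le2^{-2t^2+O(t\log t)}$.
\end{lem}

We use two standard consequences of $\prod_{i\ge1}(1-2^{-i})>1/4$. The number
of $j$-dimensional subspaces of $\F^d$ lies between $2^{j(d-j)}$ and
$4\cdot2^{j(d-j)}$, and at least a quarter of all $d\times d$ matrices over
$\F$ are invertible.

We will classify the pairs $(X,Y)$ by their column spaces. Throughout this
section, $A$ and $B$ are subspaces of $\F^t$, of dimensions $a$ and $b$. Let
$A\otimes B$ be the span of the matrices $\xi\eta\tp$ with $\xi\in A$ and
$\eta\in B$, and put
\[
\lambda=\dim\bigl(\cL\cap(A\otimes B)\bigr),\qquad
\lambda'=\dim\bigl(\cU\cap(A\otimes B)\bigr),\qquad
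\kappa(A,B)=ab-\lambda-\lambda'.
\]

A nonzero vector \emph{starts} at its first nonzero coordinate $s$ and
\emph{ends} at its last nonzero coordinate $e$. Its \emph{interval} is $[s,e]$.
Every subspace has a basis with distinct starts and distinct ends. Indeed, take
a basis minimizing the total length of the intervals. If two of its vectors
shared a start or an end, then replacing the longer one (either one, in case of
a tie) by their sum would reduce the total. These are the minimal-span bases of
coding theory; see \cite{KS}. Fix such a basis for every subspace. Denote the
basis of $A$ by $\xi_1,\dots,\xi_a$, with intervals $[s_i,e_i]$, and that of
$B$ by $\eta_1,\dots,\eta_b$, with intervals $[s'_j,e'_j]$.

\begin{lem}\label{lem:sum}
Summing over all pairs of subspaces $A,B\subseteq\F^t$, we have
\[
\sum_{A,B}2^{-\kappa(A,B)-2(t-a)(t-b)}\le(t+1)^{2t}.
\]
\end{lem}

\begin{proof}
The matrices $\xi_i\eta_j\tp$ form a basis of $A\otimes B$. We claim that
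$\cL\cap(A\otimes B)$ is spanned by those with $s_i>e'_j$. These clearly lie in
$\cL$. Conversely, expand a nonzero $Q\in\cL\cap(A\otimes B)$ in this basis,
and among the terms that occur choose $\xi_i\eta_j\tp$ with $s_i-e'_j$ minimal.
A term $\xi_{i'}\eta_{j'}\tp$ can contribute to the entry $(s_i,e'_j)$ only if
$s_{i'}\le s_i$ and $e'_{j'}\ge e'_j$. By minimality and distinctness this
forces $(i',j')=(i,j)$. So this entry of $Q$ is $1$, whence $s_i>e'_j$. By
minimality the same inequality holds for every term that occurs, proving the
claim.

By transposition, $\cU\cap(A\otimes B)$ is spanned by the $\xi_i\eta_j\tp$ with
$s'_j>e_i$. Therefore $\kappa(A,B)$ is the number of pairs $(i,j)$ for which
$[s_i,e_i]$ and $[s'_j,e'_j]$ intersect.

For $u\in[t]$ let $\sigma(u)=|\{i:s_i<u\le e_i\}|$. The sets $\{i:s_i<u\}$ and
$\{i:e_i\ge u\}$ cover $[a]$, and their sizes are at most $u-1$ and $t-u+1$.
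Hence $\sigma(u)\le t-a$. Using this for the $t-b$ values of $u$ that are not
among the $s'_j$, we get
\[
\sum_i(e_i-s_i)=\sum_{u=1}^t\sigma(u)
\le|\{(i,j):s_i<s'_j\le e_i\}|+(t-a)(t-b).
\]
Symmetrically,
\[
\sum_j(e'_j-s'_j)\le|\{(i,j):s'_j<s_i\le e'_j\}|+(t-a)(t-b).
\]
The two sets of pairs on the right are disjoint, and both consist of
intersecting pairs. Thus
\begin{equation}\label{eq:length}
\sum_i(e_i-s_i)+\sum_j(e'_j-s'_j)\le\kappa(A,B)+2(t-a)(t-b).
\end{equation}

Now fix the two sets of intervals. They determine $a$, $b$ and $\kappa(A,B)$.
At most $2^{e-s}$ vectors have interval $[s,e]$, so by \eqref{eq:length} the
pairs $(A,B)$ with these sets of intervals contribute at most $1$ to the sum in
total. Finally, there are at most $(t+1)^t$ sets of intervals in $[t]$ with
distinct starts.
\end{proof}

Let $\mu=\mu_{A,B}$ be the distribution of $ZW\tp$, where $Z$ and $W$ are
$t\times t$ matrices whose columns are chosen independently and uniformly from
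$A$ and from $B$ respectively. It is supported on $A\otimes B$.

\begin{lem}\label{lem:collision}
We have
\[
\sum_{Q\in\cL}\mu(Q)^2\le2^{\lambda-2ab+O(t)}
\qquad\text{and}\qquad
\sum_{Q\in\cU}\mu(Q)^2\le2^{\lambda'-2ab+O(t)}.
\]
\end{lem}

\begin{proof}
The second bound follows from the first by transposing and exchanging $A$ and
$B$, so we prove the first.

Let $Q\in A\otimes B$ have rank $\rho$. Using the bases of $A$ and $B$, write
$\mu(Q)=\Pr(\hat Z\hat W\tp=\hat Q)$. Here $\hat Z$ and $\hat W$ are
independent uniform $a\times t$ and $b\times t$ matrices, and $\hat Q$ is an
$a\times b$ matrix of rank $\rho$. For this event to hold, the left kernel of
$\hat Z$ must be a subspace of the left kernel of $\hat Q$, say of dimension
$j$. There are at most $4\cdot2^{j(a-\rho-j)}$ such subspaces, and each lies in
the left kernel of $\hat Z$ with probability $2^{-jt}$. Given $\hat Z$ of rank
$a-j$, the $b$ columns of $\hat Z\hat W\tp$ are independent and uniform in a
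space of dimension $a-j$, so the event has probability at most $2^{-(a-j)b}$.
Hence
\begin{equation}\label{eq:mu}
\mu(Q)\le4\cdot2^{-ab}\sum_{j=0}^{a-\rho}2^{j(a+b-t-\rho-j)}.
\end{equation}

Let $I=\{s_1,\dots,s_a\}\cap\{e'_1,\dots,e'_b\}$, so that $|I|\ge a+b-t$. Let
$Q_I$ be the $I\times I$ submatrix of $Q$, and let $g(Q)$ be the corank of
$Q_I$ (zero if $I$ is empty). Then $g(Q)\ge|I|-\rho\ge a+b-t-\rho$. Since
$j(g-j)\le g^2/4$, inequality \eqref{eq:mu} gives
$\mu(Q)\le4(t+1)2^{-ab+g(Q)^2/4}$. Consequently
\begin{equation}\label{eq:second}
\sum_{Q\in\cL}\mu(Q)^2\le16(t+1)^2\,2^{\lambda-2ab}\;\E\,2^{g(Q)^2/2},
\end{equation}
where on the right $Q$ is uniform in $\cL\cap(A\otimes B)$.

For such a random $Q$, the matrix $Q_I$ is a uniform strictly lower triangular
matrix. To see this, take $u>v$ in $I$, say $u=s_i$ and $v=e'_j$. The matrix
$\xi_i\eta_j\tp\in\cL\cap(A\otimes B)$ has a $1$ in position $(u,v)$, and all
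its other nonzero positions $(u',v')$ satisfy $u'-v'>u-v$. The restrictions of
these $\binom{|I|}2$ matrices to $I\times I$ are therefore linearly
independent. So the linear map $Q\mapsto Q_I$ is onto the strictly lower
triangular $I\times I$ matrices, as required.

Expose the rows of $Q_I$ from top to bottom, and call a row \emph{dependent} if
it lies in the span of the earlier rows. The number of dependent rows is
$g(Q)$. The $i$th row is uniform in a space of dimension $i-1$ that contains
all earlier rows. So if exactly $j$ earlier rows are dependent, then the $i$th
row is dependent with probability $2^{-j}$. It follows that a given set of $g$
rows is the set of dependent rows with probability at most $2^{-g(g-1)/2}$.
Summing over at most $2^t$ sets gives $\E\,2^{g(Q)^2/2}\le2^t\cdot2^{t/2}$.
Together with \eqref{eq:second}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
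Choose $C$ at random, and then choose $X$ and $Y$ as in the definition of
$P(C)$. Only pairs with $XY\tp=0$ can occur. Write $\row(\cdot)$ for the row
space. A given pair with $XY\tp=0$, of ranks $a$ and $b$, occurs with
probability
\begin{equation}\label{eq:pair}
2^{-4t^2}\Pr\bigl(\row(X)\subseteq C\subseteq\row(Y)^\perp\bigr)
\le2^{-4t^2}\cdot\frac{4\cdot2^{(2t-a)(2t-b)}}{2^{4t^2}}
=4\cdot2^{-4t^2-2t(a+b)+ab}.
\end{equation}
Here we used that the admissible $C$ correspond to the subspaces of dimension
$2t-a$ in the quotient $\row(Y)^\perp/\row(X)$, which has dimension $4t-a-b$.

Suppose that $XY\tp=\sum_cX_cY_c\tp=0$ and that \eqref{eq:event} holds. Since
$\cL\cap\cU=\{0\}$, we must have
\[
X_1Y_1\tp=X_2Y_2\tp\in\cL,\qquad X_3Y_3\tp=X_4Y_4\tp\in\cU .
\]
There are $2^{4t(a+b)}$ pairs $(X,Y)$ whose columns lie in given spaces $A$ and
$B$ respectively. For a uniform such pair, the four products $X_cY_c\tp$ are
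independent with distribution $\mu$. By Lemma~\ref{lem:collision}, the number
of these pairs satisfying the last display is
\[
2^{4t(a+b)}\Bigl(\sum_{Q\in\cL}\mu(Q)^2\Bigr)\Bigl(\sum_{Q\in\cU}\mu(Q)^2\Bigr)
\le2^{4t(a+b)-3ab-\kappa(A,B)+O(t)}.
\]
In particular, this bounds the number of such pairs whose column spaces are
exactly $A$ and $B$. Multiplying by \eqref{eq:pair} and summing, we obtain
\[
\E\,P(C)\le\sum_{A,B}2^{-4t^2+2t(a+b)-2ab-\kappa(A,B)+O(t)}
=2^{-2t^2+O(t)}\sum_{A,B}2^{-\kappa(A,B)-2(t-a)(t-b)}.
\]
Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\section{Passing to smaller \texorpdfstring{$n$}{n}}\label{sec:transfer}

In this section the elements of $\F^n$ are row vectors. For an $n\times n$
matrix $T$, define the $2n$-dimensional subspace
\[
C_T=\{(x,\ x',\ x+x',\ x+x'T):x,x'\in\F^n\}.
\]
We will show that Proposition~\ref{prop:key} holds with $C=C_J$, where $J$ is
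the nilpotent Jordan block of size $n$. To do so we compare $P(C_T)$ with a
random variable that depends on neither $n$ nor $T$.

Let $F_1,F_2$ be uniform lower triangular and $F_3,F_4$ uniform upper
triangular $t\times t$ matrices over $\F$, all independent. Their diagonal
entries are random as well. Consider the $2t\times2t$ matrix
\[
\Phi=\begin{pmatrix}F_1+F_3&F_2+F_3\\F_1+F_4&z(F_2+F_4)\end{pmatrix}
\]
over the polynomial ring $\F[z]$, and let $\delta$ be its corank over the field
$\F(z)$.

\begin{lem}\label{lem:pencil}
For every $n\ge1$ and every $n\times n$ matrix $T$,
\[
P(C_T)\ge2^{-2nt}\,\E\,2^{n\delta}.
\]
For the nilpotent Jordan block $J$ of size $n$,
\[
P(C_J)\le2^{-2nt+t}\,\E\,2^{n\delta}.
\]
\end{lem}

\begin{proof}
For a $t\times t$ matrix $Q$, the expectation $\E(-1)^{\tr(F_cQ)}$ is the
indicator of $Q\in\cL$ when $c=1,2$, and of $Q\in\cU$ when $c=3,4$. Hence
\[
P(C_T)=\E_{F,X,Y}(-1)^{\tr(X'Y\tp)},
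\qquad\text{where }X'=(F_1X_1\,|\,F_2X_2\,|\,F_3X_3\,|\,F_4X_4).
\]
The average over $Y$ equals $1$ if all rows of $X'$ lie in
$(C_T^\perp)^\perp=C_T$, and $0$ otherwise. Now $X_1$ and $X_2$ are independent
and uniform, while $X_3=X_1+X_2$ and $X_4=X_1+X_2T$. So the rows of $X'$ lie in
$C_T$ exactly when
\[
(F_1+F_3)X_1+(F_2+F_3)X_2=0,\qquad(F_1+F_4)X_1+(F_2+F_4)X_2T=0 .
\]
Make $V=\F^n$ an $\F[z]$-module by letting $z$ act as $x\mapsto xT$. The rows
of $X_1$ and $X_2$ form a uniform element of $V^{2t}$, and the equations say
that this element is in the kernel of $\Phi$. Therefore
\begin{equation}\label{eq:kernel}
P(C_T)=2^{-2nt}\,\E\,\bigl|\ker(\Phi:V^{2t}\to V^{2t})\bigr|.
\end{equation}

The Smith normal form of $\Phi$ over $\F[z]$ has $\delta$ zeros on its
diagonal, together with nonzero polynomials $f_1,\dots,f_{2t-\delta}$. The
product of the $f_i$ is the greatest common divisor of the minors of $\Phi$ of
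order $2t-\delta$, and at least one of these minors is nonzero. Every minor has
degree at most $t$, since the entries have degree at most $1$ and only $t$ rows
involve $z$. Thus $\sum_i\deg f_i\le t$.

Invertible matrices over $\F[z]$ act bijectively on $V^{2t}$, so the kernel in
\eqref{eq:kernel} has $\F$-dimension
\[
n\delta+\sum_i\dim\ker f_i(T).
\]
This is at least $n\delta$, which proves the first inequality. If $T=J$, then
$V\cong\F[z]/(z^n)$. Multiplication by a nonzero polynomial $f$ on this module
has kernel of dimension $\min(n,j)\le\deg f$, where $z^j$ is the largest power
of $z$ dividing $f$. So the kernel in \eqref{eq:kernel} has dimension at most
$n\delta+t$, which proves the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Call two subspaces of $(\F^t)^4$ \emph{equivalent} if one is mapped to the
other by $(x_c)_{c}\mapsto(x_cH_c)_{c}$ for some invertible $t\times t$
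matrices $H_1,\dots,H_4$. Equivalent subspaces have the same value of $P$,
because replacing $X_c$ by $X_cH_c$ and $Y_c$ by $Y_c(H_c^{-1})\tp$ preserves
each product $X_cY_c\tp$.

Consider the subspaces
\[
\{(x,\ x',\ xR_1+x'R_2,\ xR_3+x'R_4):x,x'\in\F^t\},
\]
where $R_1,\dots,R_4$ are $t\times t$ matrices and $R_1,R_2,R_3$ are
invertible. There are at least $2^{4t^2}/64$ of them, so they make up at least
a $1/256$ fraction of all subspaces of dimension $2t$. Taking
$(H_1,H_2,H_3,H_4)=(R_1,R_2,\mathrm{Id},R_3^{-1}R_1)$ shows that such a
subspace is equivalent to $C_T$ with $T=R_2^{-1}R_4R_3^{-1}R_1$. For a uniformly
random subspace $C$ of dimension $2t$, the first part of
Lemma~\ref{lem:pencil} (with $n=t$) and Lemma~\ref{lem:average} therefore give
\[
\frac1{256}\,2^{-2t^2}\,\E\,2^{t\delta}\le\E\,P(C)\le2^{-2t^2+O(t\log t)}.
\]
Hence $\E\,2^{t\delta}\le2^{O(t\log t)}$.

Now let $1\le n\le t$, and let $J$ be the nilpotent Jordan block of size $n$.
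By the second part of Lemma~\ref{lem:pencil},
\[
P(C_J)\le2^{-2nt+t}\,\E\,2^{n\delta}\le2^{-2nt+t}\,\E\,2^{t\delta}
\le2^{-2nt+O(t\log t)}.
\]
This proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
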